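\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\sat}[3]{\operatorname{sat}_{#1}\left(#2,\mathfrak{R}(#3)\right)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\title{Rainbow saturation of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $k$-uniform hypergraph $H$, let $\sat{t}{n}{H}$ be the smallest size of a $t$-edge-coloured $k$-uniform hypergraph on $n$ vertices that is maximal without a rainbow copy of $H$. Gir\~ao, Lewis, and Popielarz showed that for connected graphs without leaves this function has order $n\log n$ or $n$. We establish the corresponding dichotomy in every uniformity, for all $(k+1)$-connected $H$ and all $t\ge e(H)$: the function is $\Theta(n^{k-1}\log n)$ if every edge of every link graph of $H$ lies in a triangle, and $O(n^{k-1})$ otherwise. When every two vertices of $H$ share an edge, we also treat palettes that grow with $n$, and obtain the bound $O(n^{k-1})$ for an infinite palette. In addition, we prove the conjecture of Bushaw, Johnston, and Rombach on proper rainbow saturation of hypergraphs. Finally, we answer the question of Gir\~ao, Lewis, and Popielarz on odd cliques with a rotated edge, which finishes the classification of connected graphs for large palettes.
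\end{abstract}

\maketitle

\section{Introduction}

A $k$-uniform hypergraph, or \emph{$k$-graph}, is \emph{$H$-saturated} if it is maximal subject to containing no copy of $H$. The smallest size $\operatorname{sat}(n,H)$ of such a $k$-graph on $n$ vertices was determined for complete graphs by Erd\H{o}s, Hajnal, and Moon~\cite{ehm}, and for complete $k$-graphs by Bollob\'as~\cite{bol}. The two basic general results are the bound $\operatorname{sat}(n,H)=O(n)$ for graphs, due to K\'aszonyi and Tuza~\cite{kt}, and the bound $\operatorname{sat}(n,H)=O(n^{k-1})$ for $k$-graphs, which was conjectured by Tuza and proved by Pikhurko~\cite{pik}.

Saturation in edge-coloured graphs goes back to Hanson and Toft~\cite{ht}, and we study the rainbow version introduced by Barrus, Ferrara, Vandenbussche, and Wenger~\cite{bfvw}. A copy of $H$ is \emph{rainbow} if its edges have distinct colours. For $t\ge e(H)$, consider the $k$-graphs on $n$ vertices whose edges are coloured from a palette of $t$ colours so that there is no rainbow copy of $H$, while each missing edge creates one whichever colour it is given. We write $\sat{t}{n}{H}$ for the least number of edges in such a $k$-graph, and $\sat{}{n}{H}$ when the palette is infinite.

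For graphs, the linear bound fails in this setting. Gir\~ao, Lewis, and Popielarz~\cite{glp} proved that a connected graph $H$ of minimum degree at least $2$ has $\sat{t}{n}{H}=\Theta(n\log n)$ if all its edges lie in triangles, and $\sat{t}{n}{H}=\Theta(n)$ if not. The case of cliques had been conjectured in~\cite{bfvw}, and was also settled by Kor\'andi~\cite{kor} and by Ferrara et al.~\cite{fer}. Behague, Johnston, Letzter, Morrison, and Ogden~\cite{bjlmo} later showed that $\sat{}{n}{H}=O(n)$ for all graphs $H$, as conjectured in~\cite{glp}.

Our aim is to decide when Pikhurko's bound survives the introduction of colours. The \emph{shadow graph} of $H$ joins two vertices if they lie in a common edge. We call $H$ \emph{$s$-connected} if its shadow graph cannot be disconnected by deleting fewer than $s$ vertices. If the shadow graph is complete, then $H$ \emph{covers pairs}, and it is $s$-connected for every $s$. The \emph{link} of a set $S$ of $k-2$ vertices is the graph of all pairs $xy$ with $S\cup\{x,y\}\in E(H)$. We call $H$ \emph{triangular} if every edge of every link lies in a triangle of that link. Our main result is the following.

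\begin{theorem}\label{thm:main}
Let $k\ge3$, let $H$ be a $k$-graph with at least two edges, and fix $t\ge e(H)$.
\begin{enumerate}
\item If $H$ is triangular, then $\sat{t}{n}{H}=\Theta(n^{k-1}\log n)$.
\item If $H$ is $(k+1)$-connected and not triangular, then $\sat{t}{n}{H}=O(n^{k-1})$. This is the exact order if every edge of $H$ shares $k-1$ vertices with another edge.
\end{enumerate}
\end{theorem}

Thus a single link edge that lies in no triangle removes the logarithm, even with the smallest possible palette. For example, complete $k$-graphs have order $n^{k-1}\log n$, whereas tight cycles on at least $k+2$ vertices have order $n^{k-1}$. If $H$ has $k+1$ vertices and $j$ edges, we obtain
\[
\sat{t}{n}{H}=
\begin{cases}
\Theta(n^{k}) & \text{if } j=2,\\
\Theta(n^{k-1}) & \text{if } 3\le j\le k,\\
\Theta(n^{k-1}\log n) & \text{if } j=k+1.
\end{cases}
\]
The first line is Proposition~\ref{prop:two} below. It shows that $(k+1)$-connected cannot be replaced by $(k-1)$-connected in Theorem~\ref{thm:main}.

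The second line illustrates why the method for graphs does not carry over. There, a linear bound comes from attaching a bounded number of extra vertices to a large independent set. Suppose we try this for the $3$-graph with four vertices and three edges. By Ramsey's theorem, a positive proportion of triples are monochromatic or empty in the link of each extra vertex, and adding such a triple creates nothing rainbow. So the number of extra vertices must be unbounded. This raises two difficulties: almost all of them must have small degree, and the edges missing at the extra vertices are now too numerous to be ignored. We overcome the first with a binary tree, and the second by arranging the extra vertices in a cycle of generations, each of which takes care of the one before.

For $k$-graphs that cover pairs, a class which contains almost all $k$-graphs when $k\ge3$, we can let the palette grow.

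\begin{theorem}\label{thm:palette}
Let $k\ge3$ and let $H$ be a $k$-graph with at least two edges that covers pairs. Then $\sat{}{n}{H}=O(n^{k-1})$. If moreover $H$ is triangular, then for every $t=t(n)\ge e(H)$,
\[
\sat{t}{n}{H}=\Theta\left(n^{k-1}\Big(1+\frac{\log n}{\log t}\Big)\right),
\]
with implied constants depending only on $H$.
\end{theorem}

Bushaw, Johnston, and Rombach~\cite{bjr} introduced a second rainbow saturation number. An edge colouring is \emph{proper} if intersecting edges have different colours. Let $\operatorname{sat}^{\star}(n,H)$ be the least size of a $k$-graph on $n$ vertices that is maximal subject to having a proper colouring with no rainbow $H$. They conjectured that Pikhurko's bound holds for this parameter as well. This is known for graphs (see~\cite{bjlmo}), and we prove it in full.

\begin{theorem}\label{thm:proper}
For every $k\ge2$ and every $k$-graph $H$ with at least one edge, $\operatorname{sat}^{\star}(n,H)=O(n^{k-1})$.
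\end{theorem}

Our last result concerns graphs. The graph \emph{$K_r$ with a rotated edge} arises from $K_r$ by deleting an edge $xy$ and attaching a leaf to $x$. For odd $r\ge5$, these are the only connected graphs whose growth rate for large $t$ was left open in~\cite{glp}, and Question~1 of that paper asks for it.

\begin{theorem}\label{thm:rotated}
If $r\ge5$ is odd and $H$ is $K_r$ with a rotated edge, then $\sat{t}{n}{H}=\Theta(n)$ for every $t\ge\binom r2$.
\end{theorem}

Together with Theorems~2 and~4 of~\cite{glp}, which give all the other cases, this yields a complete classification.

\begin{corollary}
Let $H$ be a connected graph on at least three vertices and fix $t\ge|H|^2$. If $H$ is a star, then $\sat{t}{n}{H}=\Theta(n^2)$. Otherwise, $\sat{t}{n}{H}$ is $\Theta(n\log n)$ when $H$ has a vertex of degree $|H|-1$ or has all its edges in triangles, and is $\Theta(n)$ in every other case.
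\end{corollary}

\section{Organization and notation}

Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:upper}, the main part of the paper, gives the constructions for Theorems~\ref{thm:main} and~\ref{thm:palette}. Proper colourings are treated in Section~\ref{sec:proper} and rotated edges in Section~\ref{sec:rotated}. We assemble the theorems in Section~\ref{sec:deduce} and list what remains open in Section~\ref{sec:remarks}.

Throughout, $H$ has $h$ vertices and $m$ edges, and $n$ is large in terms of $H$. Logarithms are binary. We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$. So $H$ is triangular exactly when, for every edge $f$ and distinct $x,y\in f$, there is $u\notin f$ such that $f-x+u$ and $f-y+u$ are edges.

Each construction starts by fixing an edge $e=\{v_1,\dots,v_k\}$ of $H$. By $H-e$ we mean $H$ without this edge but with all its vertices. A $k$-set $E$ in a coloured $k$-graph $G$ is \emph{blocked} if, for every colour $c$, there is a rainbow copy of $H-e$ in $G$ that avoids $c$ and in which $v_1,\dots,v_k$ occupy $E$. If $G$ has no rainbow $H$, then no blocked set is an edge of a maximal extension of $G$ without a rainbow $H$. This gives the following.

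\begin{lemma}\label{lem:blocked}
Let $G$ be a coloured $k$-graph on $n$ vertices with at most $t$ colours and no rainbow $H$. Then $\sat{t}{n}{H}$ and $\sat{}{n}{H}$ are at most the number of unblocked $k$-sets in $G$.
\end{lemma}

\section{Lower bounds}\label{sec:lower}

\begin{lemma}\label{lem:easy}
If every edge of $H$ shares $k-1$ vertices with another edge, then $\sat{t}{n}{H}=\Omega(n^{k-1})$, uniformly in $t$.
\end{lemma}

\begin{proof}
In a saturated $G$, every missing edge shares $k-1$ vertices with an edge. Hence $e(G)(1+kn)\ge\binom nk$.
\end{proof}

For the logarithmic bound we apply, in each link, a covering argument in the style of Katona and Szemer\'edi~\cite{ks}. Versions of it were used for graphs in~\cite{fer,glp,kor}.

\begin{proposition}\label{prop:lower}
If $H$ is triangular and $m\ge2$, then $\sat{t}{n}{H}=\Omega(n^{k-1}\log n/\log t)$, uniformly in $t\ge m$.
\end{proposition}

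\begin{proof}
Let $G$ be saturated and let $S$ be a $(k-2)$-set. The link of $S$ is a coloured graph with $N=n-k+2$ vertices and, say, $M$ edges. If $xy$ is missing from it, then adding $S+x+y$ to $G$ creates a rainbow $H$. As $H$ is triangular, some vertex of the link is joined to $x$ and $y$ in two different colours.

Let each vertex of the link choose a colour uniformly and independently. Say that $x$ \emph{survives} if every neighbour $u$ of $x$ chooses the colour of $ux$. This has probability $t^{-d(x)}$. The survivors form a clique, so by convexity $Nt^{-2M/N}\le\sqrt{2M}+1$. Hence either $M\ge N^{3/2}$ or $t^{2M/N}\ge N^{1/5}$, and in both cases $M\ge N\log N/(10\log t)$. Now sum over $S$, counting each edge of $G$ exactly $\binom k2$ times.
\end{proof}

\begin{proposition}\label{prop:two}
If $H$ consists of two edges sharing $k-1$ vertices, then $\sat{t}{n}{H}=\Theta(n^k)$ for each fixed $t\ge2$.
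\end{proposition}

\begin{proof}
In a saturated $G$, all edges through a given $(k-1)$-set have the same colour. Give the set this colour, or any colour if it lies in no edge. A $k$-set whose $(k-1)$-subsets all have colour $c$ must be an edge, since otherwise it could be added in colour $c$. By Ramsey's theorem and averaging, there are $\Omega(n^k)$ such $k$-sets.
\end{proof}

\section{Upper bounds for hypergraphs}\label{sec:upper}

In this section $k\ge3$ and $m\ge2$. Put $L=\lceil\log n\rceil$ and $X=\{0,1\}^L$, so that $n\le|X|<2n$. We call the elements of $X$ \emph{points}. Our $k$-graphs have vertex set $X$ together with $O(n^{1/4})$ further vertices called \emph{hubs}. They are unions of copies of $H-e$ in which all vertices outside $e$ are played by hubs. A set blocked by these copies stays blocked when points outside it are deleted. We may therefore delete points until $n$ vertices remain before applying Lemma~\ref{lem:blocked}.

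Every hub has a \emph{label} in $V(H)\setminus e$, and every edge has a \emph{label} in $E(H)\setminus\{e\}$, namely the edge of $H$ that it plays. We borrow a colouring device from~\cite{glp}. Use $E(H)$ as the set of colours. For $a\in E(H)$, \emph{scheme $a$} gives colour $f$ to an edge with label $f\ne a$, and colour $e$ to an edge with label $a$. It makes $H-e$ rainbow and avoids the colour $a$. So a $k$-set is blocked once it carries a copy of $H-e$ in every scheme.

\begin{lemma}\label{lem:labels}
Suppose that each edge of $G$ is coloured according to its label and some scheme. Then in any rainbow copy of $H$, one label appears twice, in two different schemes, and every other label appears once.
\end{lemma}

\begin{proof}
The copy uses all $m$ colours. For $f\ne e$, its edge of colour $f$ has label $f$ and a scheme other than $f$. Its edge of colour $e$ has some label $a$ and scheme $a$.
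\end{proof}

\subsection{Hypergraphs with a triangle}

A \emph{triangle} in a $k$-graph is a set of three edges on $k+1$ vertices. Any two of these vertices lie together in one of the three edges. The next proof follows the triangle count of~\cite{glp}.

\begin{proposition}\label{prop:log}
If $H$ contains a triangle, then $\sat{t}{n}{H}=O(n^{k-1}\log n)$ for all $t\ge m$.
\end{proposition}

\begin{proof}
Choose $e$ in a triangle. A random choice gives $O(\log n)$ maps $\chi\colon X\to e$ such that every $k$-set of points is mapped bijectively by one of them. For each such $\chi$ and each scheme $a$, create a \emph{unit} with one new hub for each label. For each $k$-set on which $\chi$ is bijective, insert a copy of $H-e$ in scheme $a$ on this set and these hubs, with $p$ playing $\chi(p)$. Every $k$-set of points is blocked, and there are $O(n^{k-1}\log n)$ other $k$-sets.

Suppose $H'$ is a rainbow copy of $H$. Hubs of different units share no edge, so each triangle of $H'$ lies in one unit. Its vertices play distinct vertices of $H$, so its labels form a triangle of $H-e$. If two triangles of $H'$ have the same labels, then they share two edges by Lemma~\ref{lem:labels}. They therefore lie in the same unit, so their third edges have the same colour and coincide. Hence $H'$ has no more triangles than $H-e$, a contradiction.
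\end{proof}

\subsection{Separating all but one pair}

The logarithm above is the price of separating all $k$ points of a set. We now show that the price is bounded on average if one pair may stay together.

For distinct points $p,q$, let $\delta(p,q)$ be the first coordinate in which they differ. For a set $J$ of at least two points, let $T(J)=\{\delta(p,q):p,q\in J,\ p\ne q\}$, and call $\max T(J)$ the \emph{depth} of $J$.

A \emph{pattern} $\tau$ consists of a non-empty set $T\subseteq[L]$ of size at most $k^2$ and distinct strings $s_3,\dots,s_k\in\{0,1\}^T$. Its \emph{level} is $\max T$. It partitions $X$ into the sets $X_i(\tau)=\{p:p|_T=s_i\}$, for $3\le i\le k$, and the remainder $X_0(\tau)$. Let $\cD(\tau)$ be the family of $(k-1)$-sets of points whose depth is at least the level of $\tau$. A tuple $(p_1,\dots,p_k)$ of distinct points \emph{fits} $\tau$ if $p_1,p_2\in X_0(\tau)$, if $p_i\in X_i(\tau)$ for $i\ge3$, and if all its $(k-1)$-subsets belong to $\cD(\tau)$.

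\begin{lemma}\label{lem:pattern}
There are $O(L^{k^2})$ patterns, and $\sum_\tau|\cD(\tau)|=O(n^{k-1})$. Every $k$-set of points has an ordering that fits some pattern.
\end{lemma}

\begin{proof}
There are $O(\ell^{k^2})$ patterns of level at most $\ell$. A set of depth at least $\ell$ contains two points that agree in their first $\ell-1$ coordinates, so there are $O(2^{-\ell}n^{k-1})$ such $(k-1)$-sets. Since $\sum_\ell\ell^{k^2}2^{-\ell}$ converges, the first sentence follows.

Order a $k$-set $E$ as $(p_1,\dots,p_k)$ so that $\delta(p_1,p_2)$ is the depth of $E$. For $i\ge3$,
\[
\delta(p_2,p_i)\ge\min\{\delta(p_2,p_1),\delta(p_1,p_i)\}=\delta(p_1,p_i),
\]
and by symmetry equality holds. So $T(E-p_1)=T(E-p_2)$. Call this set $T$ and put $s_i=p_i|_T$. Each $p_i$ with $i\ge3$ differs on $T$ from all other points of $E$. Hence we have a pattern, and the points lie in the required parts. The sets $E-p_1$ and $E-p_2$ have depth $\max T$. The other $(k-1)$-subsets contain $p_1$ and $p_2$, so they have the same depth as $E$, which is at least $\max T$.
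\end{proof}

\subsection{Blocking the sets through a hub}

From now on in this section $H$ is $(k+1)$-connected. It has no isolated vertex. Also, each $v\in e$ lies in a second edge, for otherwise $e-v$ would separate $v$ from $V(H)\setminus e$. Choose $v_*\in e$ such that $e-v_*+u$ is an edge for some $u\notin e$. If there is no such vertex, choose $v_*\in e$ arbitrarily.

Partition $[L]$ into $8k$ \emph{blocks} of size at most $\lceil L/(8k)\rceil$, and let $\pi_b(p)$ be the restriction of the point $p$ to block $b$. Partition the $(k-1)$-sets $J$ of points into \emph{$b$-cells} according to the triple
\[
\big(T(J),\ \{p|_{T(J)}:p\in J\},\ \{\pi_b(p):p\in J\}\big).
\]
There are $O(L^{k^2}n^{1/8})=O(n^{1/4})$ cells. The second entry consists of $k-1$ distinct strings. So for each cell $\gamma$ we can fix disjoint sets $Z_v(\gamma)\subseteq X$, indexed by $v\in e-v_*$, such that every $J\in\gamma$ has one point in each.

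A \emph{base} is a coloured $k$-graph with $O(n^{1/4})$ hubs, whose hubs and edges are partitioned into \emph{units}. Each unit is assigned a scheme $a$ and a block $b$, though its colouring need not follow the scheme. Each hub $w$ of the unit is assigned a \emph{territory} $\cT(w)$, which is a union of $b$-cells. We require three properties.
\begin{itemize}
\item[(B1)] An edge with label $f$ consists of $|f\cap e|$ points and, for each $u\in f\setminus e$, a hub of its own unit with label $u$.
\item[(B2)] If $J+w$ is an edge, where $J\subseteq X$ and $w$ is a hub, then $J\in\cT(w)$.
\item[(B3)] Every $k$-set of points is blocked.
\end{itemize}
The \emph{cost} of the base is $\sum_w|\cT(w)|$.

We define the \emph{closure} of a base by adding units of \emph{generations} $1,\dots,m+1$. The units of the base have generation $0$. Put $g^+=g+1$ for $0\le g\le m$, and $(m+1)^+=1$. As $m\ge2$, we always have $g^+\ne g$ and $g^{++}\ne g$. The \emph{class} of a hub is the quadruple $(u,a,b,g)$ formed by its label and by the scheme, block and generation of its unit. There are $O(1)$ possible classes.

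For every possible class $\kappa=(u,a,b,g)$, every $b$-cell $\gamma$ and every scheme $a'$, create a unit $U=(\kappa,\gamma,a')$ with scheme $a'$, block $b$ and generation $g^+$. It has one hub for each label, and these hubs have territory $\gamma$. Once all hubs have been created, define the \emph{guests} of $U$ to be the hubs $w$ of class $\kappa$ with $\cT(w)\cap\gamma=\emptyset$. For each guest $w$ and each $J\in\gamma$, insert a copy of $H-e$ in scheme $a'$ as follows. The hubs of $U$ play their labels, $w$ plays $v_*$, and the point of $J$ in $Z_v(\gamma)$ plays $v$. The edges of these copies \emph{belong} to $U$, and the vertices of such an edge determine its label. Units of generation $0$ have no guests.

If an edge belonged to two units, then each would have a hub of the other as a guest, contradicting $g^{++}\ne g$. So every edge belongs to exactly one unit, and the colouring is well defined. Property (B2) holds for the new hubs too. Note also that no edge contains two hubs of the same class.

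\begin{lemma}\label{lem:closure}
Let $G$ be the closure of a base of cost $C$.
\begin{enumerate}
\item At most $C+O(n^{k-1})$ of the $k$-sets of $G$ are unblocked.
\item Every copy $H'$ of $H$ in $G$ has a \emph{top unit}: a unit $U$ to which some edge of $H'$ belongs, and such that every edge of $H'$ containing a hub of $U$ belongs to $U$.
\item Let $U$ have positive generation, let $w$ be a hub of another unit, and let $J$ be a set of $k-1$ points. Then there is no rainbow copy of $H$ whose vertices are $J+w$ and the hubs of $U$, which has $J+w$ as an edge, and whose other edges all belong to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are $O(n^{1/4})$ hubs, so $O(n^{k-3/2})$ of the $k$-sets contain two or more. Those with no hub are blocked. Let $w$ be a hub with class $\kappa$ and block $b$, and let $J\notin\cT(w)$ be a set of $k-1$ points. The $b$-cell $\gamma$ containing $J$ is disjoint from $\cT(w)$. So $w$ is a guest of $(\kappa,\gamma,a')$ for every $a'$, and $J+w$ is blocked. Finally, for fixed $\kappa$ and $a'$ the cells $\gamma$ are disjoint, so the territories of the new hubs have total size $O(n^{k-1})$.

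(2) The edges of $H'$ belong to units of at most $m$ generations. Let $g$ be one of them. The first $m+1$ terms of $g,g^+,g^{++},\dots$ are distinct, so some generation is used while its successor is not. Any unit of this generation that is used by $H'$ is a top unit.

(3) Suppose there is such a copy, and let $\gamma$ be the cell of $U$. The $m-1$ edges belonging to $U$ have distinct colours, so they carry all the labels. One label contains $v_*$, so $w$ is a guest of $U$. The label of $J+w$ is an edge of $H$ sharing $k-1$ vertices with $e$. By the choice of $v_*$, some label therefore has the form $e-v_*+u$. In our copy, the edge of $U$ with this label consists of a hub and $k-1$ points, and these points must be $J$. Hence $J\in\gamma$. But $J\in\cT(w)$ by (B2), which is impossible for a guest.
\end{proof}

\subsection{Hypergraphs that are not triangular}

Here we can separate the remaining pair as well. Each hub will record a block of one of the two points, and will recognise the other point by its having a different block.

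\begin{proposition}\label{prop:nontri}
If $H$ is $(k+1)$-connected and not triangular, then $\sat{t}{n}{H}=O(n^{k-1})$ for all $t\ge m$, and $\sat{}{n}{H}=O(n^{k-1})$.
\end{proposition}

\begin{proof}
Choose $e$ and $v_1,v_2\in e$ so that for each $u\notin e$ there is $i(u)\in\{1,2\}$ with $e-v_{i(u)}+u\notin E(H)$. Then
\begin{equation}\label{eq:iu}
\text{every edge $f$ of $H$ with $f\setminus e=\{u\}$ contains $v_{i(u)}$.}
\end{equation}

For each pattern $\tau$, block $b$ and scheme $a$, create a unit. It has a hub $(u,\alpha)$ with label $u$ for each $u\in V(H)\setminus e$ and each binary string $\alpha$ on block $b$. The territory of this hub consists of those $J\in\cD(\tau)$ that contain a point $p$ with $\pi_b(p)=\alpha$. It is a union of $b$-cells. For every tuple $(p_1,\dots,p_k)$ that fits $\tau$ and has $\pi_b(p_1)\ne\pi_b(p_2)$, insert a copy of $H-e$ in scheme $a$ by
\[
v_i\mapsto p_i,\qquad u\mapsto\big(u,\pi_b(p_{i(u)})\big).
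\]

The vertices of an edge determine its label, so the colouring is consistent. Indeed, a point of $X_i(\tau)$ with $i\ge3$ plays $v_i$. If $(u,\alpha)$ is any hub of the edge, then a point $p\in X_0(\tau)$ of the edge plays $v_{i(u)}$ when $\pi_b(p)=\alpha$, and plays the other of $v_1,v_2$ when not.

There are $O(n^{1/4})$ hubs, and (B1) is clear. Property (B2) follows from~\eqref{eq:iu} and the definition of fitting. Property (B3) follows from Lemma~\ref{lem:pattern}, since $p_1$ and $p_2$ differ in some block. Within a unit, each $J\in\cD(\tau)$ lies in at most $kh$ territories, so the cost is $O(n^{k-1})$ by Lemma~\ref{lem:pattern}. The closure $G$ of this base uses at most $m$ colours. By Lemmas~\ref{lem:blocked} and~\ref{lem:closure}(1), it remains to show that $G$ has no rainbow $H$.

Suppose $H'$ is a rainbow copy. Let the \emph{mark} of a hub be the pair formed by its label and the scheme of its unit. By Lemma~\ref{lem:labels}, every vertex of $V(H)\setminus e$ is the label of a hub of $H'$, and some label occurs with two schemes. So
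\begin{equation}\label{eq:marks}
\text{the hubs of $H'$ carry at least $h-k+1$ different marks.}
\end{equation}

Let $U$ be a top unit and let $A$ be the set of its hubs in $H'$. Let $Q$ consist of the points of $H'$ together with, if $U=(\kappa,\gamma,a')$ has positive generation, the hubs of class $\kappa$ in $H'$. The hubs in $Q$ all have the same mark, so $|Q|\le k$ by~\eqref{eq:marks}. The set $A$ is non-empty and disjoint from $Q$, and every edge of $H'$ that meets $A$ lies inside $A\cup Q$. Since $H'$ is $(k+1)$-connected, we get $V(H')=A\cup Q$.

Now $A$ carries at most $h-k$ marks. By~\eqref{eq:marks} it carries exactly that many, and $Q$ contains a hub. Thus $U$ has positive generation, $A$ consists of all its $h-k$ hubs, and $|Q|=k$. As two schemes occur, some edge of $H'$ does not belong to $U$. Any such edge avoids $A$ and so equals $Q$. An edge contains no two hubs of the same class, so $Q=J+w$ for a hub $w$ and a set $J$ of points. This contradicts Lemma~\ref{lem:closure}(3).
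\end{proof}

\subsection{Hypergraphs that cover pairs}

When $H$ is triangular, we separate the last pair by colours instead of hubs. Letting an edge take its colour from a point, when $v_1$ and $v_2$ compete for that edge, is an idea from~\cite{bjlmo}.

\begin{lemma}\label{lem:meet}
Let $H$ be triangular and cover pairs. Then every non-empty set $R\subseteq V(H)\setminus e$ meets at least $|R|+k-1$ edges.
\end{lemma}

\begin{proof}
Let $S$ be a non-empty subset of an edge $f$. For each $y\in f\setminus S$ there is an edge $f-y+u$ with $u\notin f$, so $S$ lies in at least $k-|S|+1$ edges. Thus each vertex lies in at least $k$ edges, and each pair in at least $k-1$. Summing over the edges $f$ that meet $R$, we get $\sum|f\cap R|\ge k|R|$. Pairing a fixed vertex of $R$ with each vertex of $e$ gives $\sum|f\cap e|\ge k(k-1)$. Each edge contributes at most $k$ to the two sums together.
\end{proof}

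\begin{proposition}\label{prop:cover}
Let $H$ be triangular and cover pairs. Then $\sat{t}{n}{H}=O\big(n^{k-1}(1+\log n/\log t)\big)$, uniformly in $t\ge m$, and $\sat{}{n}{H}=O(n^{k-1})$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:log} we may assume $t\ge4m^2$. For the infinite palette we use the construction below with $t=n$. Let $s=\lfloor\log(t/(2m^2))\rfloor$, so that $s\ge1$ and $s=\Omega(\log t)$. Split $[L]$ into $\lceil L/s\rceil$ intervals of length at most $s$. Let $\sigma_j(p)\in\{0,1\}^s$ be the restriction of $p$ to the $j$th interval, padded with zeros.

Let $v_1,v_2$ be distinct vertices minimising $d_H(v_1)+d_H(v_2)$, and let $e$ be an edge containing both. Call two edges of $H$ \emph{mirrors} if their symmetric difference is $\{v_1,v_2\}$.

For each pattern $\tau$, interval $j$ and scheme $a$, create a unit with scheme $a$ and block $1$. It has one hub for each label, with territory $\cD(\tau)$. For every tuple $(p_1,\dots,p_k)$ that fits $\tau$ and has $\sigma_j(p_1)\ne\sigma_j(p_2)$, insert a copy of $H-e$ on these hubs, with $p_i$ playing $v_i$. The vertices of an edge determine its label up to mirrors. If its label $f$ has no mirror, give the edge colour $(a,f)$. If $f$ has a mirror $f'$, give it colour $(a,\{f,f'\},\sigma_j(p))$, where $p$ is its only point in $X_0(\tau)$.

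The inserted copies are rainbow, and different values of $a$ use disjoint sets of colours. By Lemma~\ref{lem:pattern} we have a base, of cost $O(\lceil L/s\rceil n^{k-1})$. Its closure uses at most $m^22^s+m\le t$ colours. Again it remains to rule out a rainbow copy $H'$ of $H$. Let $U$ be a top unit of such a copy. Since $H'$ covers pairs, each of its vertices is a hub of $U$, a guest of $U$ or a point.

\smallskip
\emph{Case 1: $U$ has generation $0$.} Let $\tau$ be its pattern. All edges of $H'$ belong to $U$, and $H'$ has at least $k$ points. Two points of the same $X_i(\tau)$ with $i\ge3$ share no edge of $U$. So $H'$ contains distinct points $p,q\in X_0(\tau)$. A label $f$ without a mirror occurs at most once in $H'$, and contributes at most $|f\cap\{v_1,v_2\}|$ to $d_{H'}(p)+d_{H'}(q)$. A pair of mirrors contributes at most $2$, because it offers only one colour at $p$ and one at $q$. Since $e$ is not a label,
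\[
d_{H'}(p)+d_{H'}(q)\le d_H(v_1)+d_H(v_2)-2,
\]
contrary to the choice of $v_1$ and $v_2$.

\smallskip
\emph{Case 2: $U$ has positive generation.} As $U$ uses at most $m-1$ colours, some edge of $H'$ belongs to another unit. So $H'$ contains a guest $w$. It contains only one, since hubs of the same class share no edge. The edges of $H'$ not belonging to $U$ thus have the form $J+w$ with $J\subseteq X$, and belong to the unit of $w$.

Let $R$ be the set of labels of those hubs of $U$ that are not in $H'$. Then $H'$ has $|R|+k-1$ points, and $R\ne\emptyset$ by Lemma~\ref{lem:closure}(3). The edges of $H'$ belonging to $U$ have distinct labels, none of which meets $R$. By Lemma~\ref{lem:meet} there are at most $m-1-(|R|+k-1)$ of them. To reach a contradiction, we show that $H'$ has at most $|R|+k-1$ edges $J+w$.

If $u$ is the label of $w$, the labels of these edges have the form $e-v_i+u$. If none of these edges takes its colour from a point, then each label occurs at most once, which gives at most $k\le|R|+k-1$ edges. Otherwise the unit of $w$ has generation $0$, with pattern $\tau$ say, and one of the edges has label $e-v_1+u$ or $e-v_2+u$. This edge has $k-2$ points outside $X_0(\tau)$. So $H'$ has at most $|R|+1$ points in $X_0(\tau)$, and hence at most $|R|+1$ of the edges $J+w$ have one of these two labels. The other $k-2$ labels have no mirrors and occur at most once each. The total is at most $|R|+k-1$, as required.
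\end{proof}

\section{Upper bounds for proper colourings}\label{sec:proper}

We use the greedy procedure from Pikhurko's proof~\cite{pik} of the uncoloured bound, combined with a random embedding.

\begin{proposition}\label{prop:proper}
For $k\ge2$ and $m\ge1$, we have $\operatorname{sat}^{\star}(n,H)\le k(h+m^2)n^{k-1}$.
\end{proposition}

\begin{proof}
Call a $k$-graph on $[n]$ \emph{good} if it has a proper colouring with no rainbow $H$. Subgraphs of good $k$-graphs are good. For $A\subseteq[n]$ with $|A|\le k$, the \emph{tail} $F(A)$ is the family of $k$-sets whose $|A|$ smallest elements form $A$. Start with no edges, and examine the non-empty sets $A$ of size at most $k$ in non-decreasing order of $\max A$. If $F(A)$ is not already present and adding it keeps the $k$-graph good, add it and say that $A$ is \emph{accepted}. Each $k$-set is its own tail, so the result $G$ is a maximal good $k$-graph. Fix a proper colouring $c$ of $G$ with no rainbow $H$.

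Put $M=h+m^2$ and $\max\emptyset=0$. We claim that for each $A$ with $0\le|A|\le k-1$, there are fewer than $M$ elements $x>\max A$ for which $A+x$ is accepted. Given this, at most $Mn^{j-1}$ sets of size $j$ are accepted. Each contributes at most $n^{k-j}$ edges, and the proposition follows.

Suppose that $N$ is a set of $M$ such elements, and let $P=\{1,\dots,\max A\}$. Let $G_A$ consist of $F(A)$ and the edges present just before $A$ is examined; if $A=\emptyset$, let $G_A$ be complete. The edges of $G_A$ inside $P$ are edges of $G$. Colour them by $c$, and give all other edges of $G_A$ distinct new colours. This colouring is proper and has a rainbow copy $H'$ of $H$. For $A=\emptyset$ this is clear. For $A\ne\emptyset$ it holds because $G_A$ is not good: otherwise $F(A)$ would be present after $A$ was examined, and no $A+x$ would be accepted.

Let $\varphi$ fix $P$ and map $V(H')\setminus P$ into $N$ by a uniformly random injection. It always sends edges of $H'$ to edges of $G$. Indeed, an edge in the tail of an accepted subset of $P$ stays in that tail, and an edge of $F(A)$ goes into $F(A+x)$ for some $x\in N$.

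Let $f,f'$ be distinct edges of $H'$. If they intersect, or both lie in $P$, then their images have different colours under $c$. Otherwise we may assume that $f$ has a vertex $v\notin P\cup f'$. Condition on the images of all other vertices. At least $m^2$ choices remain for $\varphi(v)$. The resulting edges $\varphi(f)$ intersect each other, so their colours are distinct. Hence $c(\varphi(f))=c(\varphi(f'))$ with probability at most $1/m^2$. By the union bound, some $\varphi(H')$ is rainbow under $c$, a contradiction.
\end{proof}

\section{Upper bounds for cliques with a rotated edge}\label{sec:rotated}

As in the even case of~\cite{glp}, we look for a graph in which each vertex sees each colour exactly once. For odd $r$ it cannot be assembled from edge-disjoint copies of $K_r$, since $r-1$ does not divide $\binom r2$. We therefore use a second kind of piece.

\begin{proposition}\label{prop:rotated}
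If $r\ge5$ is odd and $H$ is $K_r$ with a rotated edge, then $\sat{t}{n}{H}=O(n)$ for all $t\ge m=\binom r2$.
\end{proposition}

\begin{proof}
Put $s=(r+1)/2$ and $g=(r-3)/2$. A \emph{small piece} is a rainbow $K_r$ coloured from $[m]$. A \emph{large piece} is a rainbow $K_{r-1}$ joined completely to $s$ independent \emph{outer} vertices, where the joining edges are properly coloured with the remaining $r-1$ colours of $[m]$. This is possible as $s\le r-1$. In both kinds of piece every edge lies in a rainbow $K_r$.

Let $K_r^-$ denote $K_r$ minus an edge. A rainbow $K_r^-$ in a large piece has at most one outer vertex, since two would need at least $2(r-2)>r-1$ joining colours. So in either kind of piece, the vertices of a rainbow $K_r^-$ span a rainbow $K_r$.

Let $D$ be the disjoint union of $r$ large pieces and $g(r-1)-s\ge0$ small pieces. It has $r(r-1)$ vertices of degree $3(r-1)/2$ and $gr(r-1)$ vertices of degree $r-1$. Partition $V(D)$ into tuples $(z_0,\dots,z_g)$, each with one vertex of the first kind and $g$ of the second. The degrees in a tuple sum to $m$. So for each tuple there are permutations $\theta_0,\dots,\theta_g$ of $[m]$ such that the images under $\theta_i$ of the colour sets at $z_i$ partition $[m]$. For every permutation $\theta$ of $[m]$, let $D_\theta$ be a copy of $D$ recoloured by $\theta$. For each tuple and each $\theta$, call the copies of $z_i$ in $D_{\theta\circ\theta_i}$, for $0\le i\le g$, a \emph{bundle}. The bundles partition the vertices of all the $D_\theta$, and each bundle sees each colour exactly once.

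Form the bipartite multigraph of pieces and bundles, with one edge for each vertex. Every finite multigraph has finite covers of arbitrarily large girth. Replacing the pieces and bundles by those of such a cover, we may assume that the girth exceeds $6$. Now identify each bundle to a single vertex. The result is a simple graph $\Gamma$ in which each vertex sees each colour exactly once, and each triangle lies within a piece.

Any two edges of $K_r^-$ are connected by a chain of triangles in which consecutive triangles share an edge. So a rainbow $K_r^-$ in $\Gamma$ lies in one piece and spans a rainbow $K_r$. The only colour it misses is that of the omitted edge $xy$, and neither $x$ nor $y$ has another edge of this colour. Hence $\Gamma$ has no rainbow $H$.

Take $\lfloor n/|\Gamma|\rfloor$ disjoint copies of $\Gamma$, and add isolated vertices to reach $n$. Let $e$ be the pendant edge of $H$. For a vertex $x$ in a copy of $\Gamma$ and a colour $c\in[m]$, the edge of colour $c$ at $x$ lies in a rainbow $K_r$. Deleting that edge leaves a rainbow $K_r^-$ which avoids $c$ and all colours outside $[m]$. So every pair joining $x$ to a vertex outside its copy is blocked. Only $O(n)$ pairs remain, and Lemma~\ref{lem:blocked} applies.
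\end{proof}

\section{Deducing the main results}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A triangular $k$-graph with an edge contains a triangle, so part (1) follows from Propositions~\ref{prop:lower} and~\ref{prop:log}. Part (2) follows from Proposition~\ref{prop:nontri} and Lemma~\ref{lem:easy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:palette}]
A $k$-graph that covers pairs is $(k+1)$-connected. So the upper bounds follow from Proposition~\ref{prop:nontri} if $H$ is not triangular, and from Proposition~\ref{prop:cover} if it is. In the latter case Lemma~\ref{lem:easy} and Proposition~\ref{prop:lower} both apply, and together they give the lower bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:proper} and~\ref{thm:rotated}]
The first follows from Proposition~\ref{prop:proper}. The second follows from Proposition~\ref{prop:rotated} and Lemma~\ref{lem:easy} with $k=2$.
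\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our classification does not cover all hypergraphs. The bound in Theorem~\ref{thm:main}(2) holds under $(k+1)$-connectivity and can fail under $(k-1)$-connectivity, so one value is undecided.

\begin{question}
Is $\sat{t}{n}{H}=O(n^{k-1})$ for every $k$-connected $k$-graph $H$ that is not triangular and every $t\ge e(H)$?
\end{question}

For the infinite palette, we have proved the bound $O(n^{k-1})$ when $H$ covers pairs, and also when $H$ is $(k+1)$-connected and not triangular. We have not proved it in general. The obstacle for triangular $H$ is that the additional colours invalidate Lemma~\ref{lem:labels}, so a rainbow copy might be spread over many units. We expect that the theorems of Pikhurko and of Behague et al.\ nevertheless have a common extension.

\begin{conjecture}
Every $k$-graph $H$ with at least one edge satisfies $\sat{}{n}{H}=O(n^{k-1})$.
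\end{conjecture}

\end{document}
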